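\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{Low-Stretch Bases for Matrices with Two Nonzeros per Row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goreinov, Tyrtyshnikov and Zamarashkin conjectured that every real $n\times k$ matrix with orthonormal columns has a $k\times k$ submatrix whose inverse has norm at most $\sqrt n$. The known general bounds have order $\sqrt{k(n-k)}$. We prove the conjectured bound, up to a factor $k^{o(1)}$, whenever the column space is that of a real or complex matrix with at most two nonzero entries in each row. The entries are arbitrary, and the bound holds even in the Frobenius norm. It comes from an extension of low-stretch spanning trees to graphs with gains, which also yields nearly optimal basis preconditioners and saturated experimental designs for these matrices. Finally, we show that with three nonzeros per row the problem is as hard as the general conjecture, which remains open.
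\end{abstract}

\section{Introduction}
Row selection asks for a few rows of a tall matrix that can stand in for all of them. It governs the accuracy of cross approximation~\cite{gtz}, the quality of combinatorial preconditioners~\cite{bcht}, and the cost of rounding an experimental design~\cite{nst}.

We study the case in which there is no row to spare. Let $U$ be an $n\times k$ matrix with orthonormal columns, and let $U_B$ consist of the rows indexed by $B$. Goreinov, Tyrtyshnikov and Zamarashkin~\cite{gtz} conjectured in 1997 that for real $U$,
\begin{equation}\label{eq:gtz}
  \min_{|B|=k}\|U_B^{-1}\|_2\le\sqrt n .
\end{equation}
A submatrix of maximal volume achieves $\sqrt{k(n-k)+1}$. When $k$ is a fixed fraction of $n$, even the exponent of $n$ is therefore in doubt: it lies between $1/2$ and $1$.

Sengupta and Pautov~\cite{sp} proved \eqref{eq:gtz} for $k=2$, and Sun~\cite{sun} gave a weighted, algorithmic version. Acevedo et al.~\cite{abdlr} settled all $n\le7$ by certified computation. Recent pivoting algorithms attain the sharp bound at $k=2$ and $k=n-2$, but retain the order $\sqrt{k(n-k)}$ in general~\cite{pivot}. Over the complex numbers the constant in \eqref{eq:gtz} is wrong already for two columns~\cite{nest}, and it is reported in~\cite{pivot} that no absolute constant repairs it.

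Much more is known for weighted incidence matrices of graphs. There a nonsingular submatrix is a spanning tree, and $\|U_B^{-1}\|_F^2$ is its total stretch~\cite{bh,sw}. Alon, Karp, Peleg and West~\cite{akpw} found trees of average stretch $k^{o(1)}$, and Abraham and Neiman~\cite{an} obtained $O(\log k\log\log k)$. These results use the fact that the two entries of each row sum to zero.

We drop that requirement and call a matrix \emph{two-sparse} if each row has at most two nonzero entries. Two-sparse matrices describe networks with gains, signed and magnetic Laplacians, and experiments that each involve two parameters. Over the reals, their Gram matrices are the matrices of factor width at most two~\cite{bcpt}. When the two entries have equal modulus, Boman, Chen, Hendrickson and Toledo~\cite{bcht} analyzed bases of maximum weight and obtained $\|U_B^{-1}\|_2^2=O(nk)$, which is again the general order. One can rescale such Gram matrices to make them diagonally dominant~\cite{bcpt,ds}, but the graph that results has different rows, so its spanning trees do not select rows of the original matrix. As far as we know, no exponent below $1$ was known for two-sparse matrices in general.

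\medskip\noindent\textbf{Contributions}
\begin{itemize}\setlength{\itemsep}{0pt}
\item We prove that every real or complex two-sparse matrix of rank $k$ has a basis of rows with average stretch $\exp(O(\sqrt{\log k\log\log k}))$. This determines the exponent in \eqref{eq:gtz} for their column spaces: it is $1/2$.
\item We give an algorithm that finds such a basis. It follows the cluster-and-contract scheme of~\cite{akpw}. The new ingredient is a diagonal dominance condition that survives contraction and keeps the gains inside each cluster bounded.
\item We derive consequences for preconditioning and experimental design, and show that the same bound for three nonzeros per row would extend to all matrices.
\end{itemize}
We do not prove \eqref{eq:gtz} itself: our bound concerns two-sparse matrices and loses a factor $k^{o(1)}$.

\section{Preliminaries}
Throughout, $\F$ is $\mathbb R$ or $\mathbb C$, and logarithms are natural. A matrix $A$ has rows indexed by $E$ and columns indexed by $V$. We view row $e$ as a linear form $a_e(x)=\sum_v a_{e,v}x_v$ and write $|a_e|=\max_v|a_{e,v}|$. Columns are also called \emph{vertices}, and a row with two nonzero entries is an \emph{edge} between the corresponding vertices.

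Let $A$ have full column rank. A \emph{basis} is a set $B\subseteq E$ such that $A_B$ is square and invertible. Each row has a unique expansion $a_e=\sum_{f\in B}c_fa_f$, and its \emph{stretch} is
\[
  s_B(e)=\sum\nolimits_{f\in B}|c_f|^2 .
\]
The following facts are elementary.

\begin{prop}\label{prop:basic}
Let $B$ be a basis of $A$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $s_B(e)=\max\{|a_e(x)|^2:\|A_Bx\|_2\le1\}$. Rescaling the columns does not change it.
\item[(ii)] $\sum_ew_es_B(e)=\tr\big((A_B^*A_B)^{-1}\sum_ew_ea_e^*a_e\big)$ for all real weights $w_e$.
\item[(iii)] If the columns of $U$ are an orthonormal basis of the column space of $A$, then $UU_B^{-1}=AA_B^{-1}$. Hence $\|U_B^{-1}\|_F^2=\sum_es_B(e)$.
\item[(iv)] If $B$ maximizes $|\det A_B|$, then all $|c_f|\le1$ by Cramer's rule, so $s_B(e)\le|V|$.
\end{enumerate}
\end{prop}

We use two known results on graphs. In both, $G$ is a multigraph with at most $k$ vertices, $k\ge3$, and with edge lengths $\ell_e>0$.

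\begin{theorem}[Alon, Karp, Peleg and West~\cite{akpw}]\label{thm:akpw}
There is a function $1\le\Lambda(k)\le\exp(O(\sqrt{\log k\log\log k}))$ with the following property. For all weights $w_e\ge0$, some forest $T$, consisting of a spanning tree of each component of $G$, satisfies
\[
  \sum\nolimits_ew_e\,d_T(e)/\ell_e\le\Lambda(k)\sum\nolimits_ew_e ,
\]
where $d_T(e)$ is the distance in $T$ between the endpoints of $e$.
\end{theorem}
The statement in~\cite{akpw} is for multigraphs with unit weights $w_e$. General weights follow by duplicating edges and taking a limit.

\begin{lemma}[region growing~\cite{lr,gvy}]\label{lem:grow}
For all capacities $b_e\ge0$ and all $\Delta>0$, the vertices of $G$ can be partitioned into rooted subtrees of $G$ such that every vertex is within tree distance $\Delta$ of its root, and the edges joining different trees have total capacity at most $\frac{2\log(k+1)}{\Delta}\sum_eb_e\ell_e$.
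\end{lemma}
Appendix~\ref{app:grow} recalls the short proof.

\section{Low-stretch bases}
\subsection{Problem formulation}
A \emph{system} $(A,w)$ is a two-sparse matrix of full column rank together with weights $w_e\ge0$. Zero rows are allowed. We write $W=\sum_ew_e$ and seek a basis that nearly attains
\[
  \cost(A,w)=\min_B\sum\nolimits_ew_e\big(1+s_B(e)\big).
\]
The added $1$ only simplifies the recursion. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every system over $\mathbb R$ or $\mathbb C$ with $k\ge3$ columns satisfies
\[
  \cost(A,w)\le\Gamma(k)\,W,\qquad \Gamma(k)=\exp\big(C\sqrt{\log k\log\log k}\,\big).
\]
\end{theorem}

Taking unit weights and applying Proposition~\ref{prop:basic}(iii) gives the bound announced above.

\begin{corr}\label{cor:gtz}
Let $U\in\F^{n\times k}$, $k\ge3$, have orthonormal columns and the same column space as a two-sparse matrix of full column rank. Then some set $B$ of $k$ rows satisfies
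\[
  \|U_B^{-1}\|_2\le\|U_B^{-1}\|_F\le\sqrt{n\,\Gamma(k)}=\sqrt n\,k^{o(1)} .
\]
\end{corr}

The factor $\sqrt n$ is needed. Take the incidence matrix of a cycle on $n=k+1$ vertices and delete one column. Every basis omits one row, which is a signed sum of the others, so $\|U_B^{-1}\|_2^2=n$. Moreover, volume alone cannot identify a good basis. All spanning trees of a complete graph have the same volume, yet a Hamiltonian path has $\|U_B^{-1}\|_2^2=\Theta(nk)$.

\subsection{Contraction}\label{sec:contract}
We build the basis by repeatedly committing to a forest and passing to a smaller system. Let $F\subseteq E$ be an acyclic set of edges. It partitions $V$ into trees, some of which may be single vertices. Fix a root $r_K$ in each tree $K$, and let $K(v)$ be the tree containing $v$.

Propagating values along the edges of $F$, we find a vector $h\in\F^V$ with no zero coordinate such that
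\[
  a_f(h)=0\quad(f\in F),\qquad \max_{v\in K}|h_v|=1\quad\text{for every tree }K .
\]
If $f\in F$ joins $u$ and $v$, then $a_f(x)=a_{f,u}h_u\,(x_u/h_u-x_v/h_v)$. Summing along paths, for any $u,v$ in the same tree we obtain a vector $p_{uv}\in\F^F$, supported on the path from $u$ to $v$, with
\begin{equation}\label{eq:path}
  \frac{x_u}{h_u}-\frac{x_v}{h_v}=\sum_{f\in F}p_{uv}(f)\,a_f(x).
\end{equation}
The number $|a_{f,u}h_u|$ is the same at both endpoints of $f$. Therefore, if all coordinates of $h$ have modulus at least $1/2$,
\begin{equation}\label{eq:pathnorm}
  \|p_{uv}\|_2^2\le4\sum_{f\text{ on the path}}|a_f|^{-2}.
\end{equation}

Introduce one variable $z_K=x_{r_K}/h_{r_K}$ for each tree. By \eqref{eq:path}, every row decomposes as
\begin{equation}\label{eq:split}
  a_e(x)=\bar a_e(z)+\sum_{f\in F}d_e(f)\,a_f(x),
\end{equation}
where
\[
  \bar a_e(z)=\sum\nolimits_va_{e,v}h_v\,z_{K(v)},\qquad
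  d_e=\sum\nolimits_va_{e,v}h_v\,p_{v\,r_{K(v)}} .
\]
The decomposition is unique, because the forms $z_K$ and $a_f$ together are coordinates on $\F^V$.

\begin{defn}[contraction]
Given numbers $N_e\ge\max(1,\|d_e\|_2)$, the \emph{contracted system} $(A',w')$ has rows $a'_e=\bar a_e/N_e$ and weights $w'_e=N_e^2w_e$.
\end{defn}

The matrix $A'$ is two-sparse, and no row gains a nonzero entry. It has full column rank, since $\bar a_e(z)$ is the value of $a_e$ at the vector $(h_vz_{K(v)})_v$. In contrast to the graph case, an edge inside a tree need not vanish. It may become a row with one nonzero entry and be selected later.

\begin{lemma}\label{lem:contract}
If $B'$ is a basis of $A'$, then $B=F\cup B'$ is a basis of $A$, and
\[
  1+s_B(e)\le6N_e^2\big(1+s_{B'}(e)\big)\qquad(e\in E),
\]
where $s_{B'}$ is computed in $A'$. Consequently $\cost(A,w)\le6\cost(A',w')$.
\end{lemma}
The proof is in Appendix~\ref{app:contract}. It rests on the fact that an expansion in a two-sparse basis uses each vertex at most four times.

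\section{Algorithms and analysis}
In a graph, the edge $e$ has the natural length $|a_e|^{-2}$. For a general two-sparse matrix this length depends on the scaling of the columns, and $h$ can vary exponentially along a tree. We first describe a suitable scaling (\S\ref{sec:dom}), then use it to shrink the entries of the matrix (\S\ref{sec:shrink}), and finally remove all assumptions on the entries (\S\ref{sec:general}).

\subsection{Dominant systems}\label{sec:dom}
\begin{defn}
For $0\le\eta<1$, the \emph{margin} of row $e$ at vertex $u$ is
\[
  \mu_\eta(e,u)=(1-\eta)|a_{e,u}|-\sum\nolimits_{v\ne u}|a_{e,v}| .
\]
The matrix is \emph{$\eta$-dominant} if every vertex $u$ has a row $e$ with $\mu_\eta(e,u)\ge1$. It is \emph{$\eta$-balanced} if $\mu_\eta(e,u)\le1$ for all $e$ and $u$.
\end{defn}

A dominant matrix with small entries is easy to handle, by the classical bound on the inverse of a diagonally dominant matrix~\cite{varah}.

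\begin{lemma}\label{lem:base}
Let $A$ be two-sparse and $\eta$-dominant, with all $|a_e|\le H$. Choose for each vertex a row of margin at least $1$. These rows form a basis $B$, and $s_B(e)\le4H^2$ for every $e$.
\end{lemma}
\begin{proof}
Given $x$, let $u$ maximize $|x_u|$. The row chosen for $u$ has modulus at least $|x_u|$ at $x$, so $\|x\|_\infty\le\|A_Bx\|_2$. As $|B|\le|V|$, the set $B$ is a basis. Finally, $|a_e(x)|\le2H\|x\|_\infty\le2H\|A_Bx\|_2$.
\end{proof}

In a balanced matrix, on the other hand, the two entries of a large row have nearly equal moduli. The next lemma provides both properties at once. It uses the standard greatest-element argument for monotone linear inequalities~\cite{cv}.

\begin{lemma}\label{lem:scale}
The columns of an $\eta$-dominant matrix can be multiplied by factors $\sigma_v\in(0,1]$ so that it becomes both $\eta$-dominant and $\eta$-balanced.
\end{lemma}
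\begin{proof}
Consider the linear program
\begin{equation}\label{eq:lp}
  \max_{\sigma\ge0}\ \sum\nolimits_v\sigma_v\quad\text{subject to}\quad
  (1-\eta)|a_{e,u}|\sigma_u-\sum\nolimits_{v\ne u}|a_{e,v}|\sigma_v\le1\quad\text{for all }e,u .
\end{equation}
The point $0$ is feasible. Let $\sigma$ be feasible, let $u$ maximize $\sigma_u$, and take $e$ with $\mu_\eta(e,u)\ge1$. The left side of constraint $(e,u)$ is at least $\sigma_u\mu_\eta(e,u)$, so $\sigma_u\le1$. Thus an optimum exists and lies in $[0,1]^V$.

The variable $\sigma_u$ has a positive coefficient only in the constraints $(e,u)$. At an optimum one of these is tight, since otherwise $\sigma_u$ could be increased. This gives $\sigma_u>0$ and dominance. Feasibility gives balance.
\end{proof}

\subsection{Shrinking the entries}\label{sec:shrink}
Fix a parameter $y\ge2$. Algorithm~\ref{alg:round} contracts clusters of large rows, and pays for this with a small part of the margin $\eta$.

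\begin{algorithm}[H]
\DontPrintSemicolon
\KwData{an $\eta$-dominant system $(A,w)$ with all $|a_e|\le H$}
\KwResult{a contracted system $(A',w')$}
Rescale the columns by an optimum of \eqref{eq:lp}\;
Let $G$ consist of the \emph{large} rows, those with $|a_e|\ge H/y$\;
Give each large row the length $\ell_e=(H/|a_e|)^2$ and the capacity $b_e=w_e/\ell_e$\;
Let $F$ be the forest given by Lemma~\ref{lem:grow} with $\Delta=y^2$\;
\KwRet{the contraction of $F$ with $N_e=\max(1,\,4y|a_e|/H)$}
\caption{One round of contraction}\label{alg:round}
\end{algorithm}

\medskip
The weight of an edge may grow by a factor of order $y^2$ in the round in which its endpoints merge. Since this happens only once, we charge for it in advance through the potential
\[
  \Phi(A,w)=y^2\sum_{e\text{ an edge}}w_e+\sum_{e\text{ not an edge}}w_e .
\]

\begin{lemma}\label{lem:round}
Let $(A,w)$ be an $\eta$-dominant system with at most $k$ columns, $k\ge3$, and with all $|a_e|\le H$. Suppose that $H\ge64y^3$ and $4y/H\le\eta\le1/(8y^2)$. Then every large row in Algorithm~\ref{alg:round} is an edge, the numbers $N_e$ define a contraction, and
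\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $|a'_e|\le H/y$ for all $e$;
\item[(ii)] $A'$ is $(\eta-4y/H)$-dominant;
\item[(iii)] $\Phi(A',w')\le48\log(k+1)\,\Phi(A,w)$.
\end{enumerate}
\end{lemma}

Property (ii) is the crux. A tree inherits the dominant row of the vertex at which $|h|$ is largest, whatever the signs and gains inside it may be. Iterating the lemma gives the following bound. Both proofs are in Appendix~\ref{app:round}.

\begin{theorem}\label{thm:dominant}
Let $y\ge2$, $H\ge1$ and $k\ge3$. Every $1/(8y^2)$-dominant system with at most $k$ columns and with all $|a_e|\le H$ satisfies
\[
  \cost(A,w)\le2^{15}y^8\big(288\log(k+1)\big)^{\log H/\log y}\,W .
\]
\end{theorem}

\subsection{Arbitrary entries}\label{sec:general}
Theorem~\ref{thm:dominant} is useful when $H$ is polynomial in $k$. A single preliminary contraction brings us to this range. After a suitable scaling, very large rows behave like the edges of an ordinary graph, so Theorem~\ref{thm:akpw} applies to them.

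\begin{lemma}\label{lem:pre}
Let $(A,w)$ be a system with $k\ge3$ columns and all $w_e\ge1$. After a rescaling of its columns, it has a contraction $(A',w')$ such that
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $|a'_e|\le2k$ for all $e$;
\item[(ii)] $\sum_ew'_e\le42\Lambda(k)W$;
\item[(iii)] $\sum_ew'_e|a'_e(z)|^2\ge\|z\|_\infty^2$ for all $z$.
\end{enumerate}
\end{lemma}
We prove this in Appendix~\ref{app:pre}. To obtain dominance we now add artificial rows, which by (iii) are too weak to appear in any good basis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $W>0$. By Proposition~\ref{prop:basic}(iv), enlarging $C$ takes care of any bounded range of $k$, so we may also assume that $k$ is large.

By Proposition~\ref{prop:basic}(ii), the cost of each basis depends on the weights only through $W$ and the Hermitian matrix $\sum_ew_ea_e^*a_e$. Carath\'eodory's theorem lets us preserve both with at most $k^2+1$ nonzero weights. Keep these rows and the rows of one basis, and discard the others. Now $n=|E|\le2k^2$. Scale the weights to have sum $n$ and add $1$ to each. At the price of a factor $2$ in the final bound, we may thus assume that all $w_e\ge1$ and $W\le4k^2$.

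Let $(A',w')$ be given by Lemma~\ref{lem:pre}. For each variable $z_K$, add an artificial row $z\mapsto z_K/k^2$ of weight zero. Put $y=\exp(\sqrt{\log k\log\log k})\ge2$. If we multiply all columns by $2k^2$, each artificial row has the single entry $2$ and all entries have modulus at most $4k^3$. The rescaled system is then $1/(8y^2)$-dominant. Since rescaling does not affect stretch, Theorem~\ref{thm:dominant} gives a basis $B'$ of the enlarged system with
\begin{equation}\label{eq:enlarged}
  \sum\nolimits_ew'_e\big(1+s_{B'}(e)\big)\le42\Lambda(k)\Gamma_1W,
\end{equation}
where
\[
  \Gamma_1=2^{15}y^8\big(288\log(k+1)\big)^{\log(4k^3)/\log y}
  =\exp\big(O(\sqrt{\log k\log\log k})\big).
\]
The right side of \eqref{eq:enlarged} is at most $k^{2+o(1)}$, so it is less than $k^4$ for large $k$.

Suppose that $B'$ contained the artificial row of $K$. Choose $z$ at which this row equals $1$ and the other rows of $B'$ vanish. Then $z_K=k^2$, and Proposition~\ref{prop:basic}(i) and Lemma~\ref{lem:pre}(iii) give
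\[
  \sum\nolimits_ew'_es_{B'}(e)\ge\sum\nolimits_ew'_e|a'_e(z)|^2\ge k^4 ,
\]
a contradiction. Hence $B'$ is a basis of $A'$. By Lemma~\ref{lem:contract} and \eqref{eq:enlarged}, $\cost(A,w)\le252\Lambda(k)\Gamma_1W$.
\end{proof}

\subsection{Computational considerations}
The proof is constructive. Gaussian elimination performs the Carath\'eodory reduction and gives the scaling in Lemma~\ref{lem:pre}. That lemma needs one low-stretch forest and a search over at most $k+1$ ways to cut it. There are then $O(\sqrt{\log k/\log\log k})$ rounds, each consisting of region growing and a linear program with at most $k$ variables and two variables per inequality. Apart from these linear programs, the procedure uses polynomially many arithmetic operations and square roots. We have not analyzed its behavior in finite precision.

\section{Further implications}
We first record three consequences of Theorem~\ref{thm:main}. All proofs for this section are in Appendix~\ref{app:further}.

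\begin{corr}\label{cor:apps}
Let $A\in\F^{n\times k}$ be two-sparse and of rank $k\ge3$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] For all weights $w_e\ge0$, some basis $B$ satisfies $\sum_ew_ea_e^*a_e\preceq\Gamma(k)W\,A_B^*A_B$.
\item[(ii)] If $k<n$ and the columns of $Q$ are an orthonormal basis of $\ker A^*$, then some set $J$ of $n-k$ rows satisfies $\|Q_J^{-1}\|_2^2\le n\Gamma(k)$.
\item[(iii)] Append $r$ arbitrary columns to $A$, preserving full column rank. For all weights $w_e\ge0$, the new matrix has a basis with $\sum_ew_es_B(e)\le(r+1)^2\Gamma(k)W$.
\end{enumerate}
\end{corr}

With unit weights, (i) says that $k$ rows of $A$ precondition $A^*A$ with relative condition number $nk^{o(1)}$. This improves the bound $O(nk)$ of~\cite{bcht} and extends it to every two-sparse factorization. With weights of sum $k$, (i) rounds an approximate design to a saturated one, losing a factor $k^{1+o(1)}$ in the Loewner order. In particular this is the approximation ratio for E-optimal design when each experiment involves at most two parameters. For arbitrary experiments the known ratio is $O(k^2)$~\cite{nst,bx}. The cycle shows that the condition number $n$ and the Loewner factor $k$ cannot be avoided. Part (ii) covers the spaces of circulations in networks with gains.

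It is natural to try three nonzeros per row next. The usual device of introducing partial sums (see, e.g.,~\cite{itai}) shows that this case already contains the whole problem. For a matrix of full column rank, let $t(A)=\min_B\|AA_B^{-1}\|_2^2$, so that \eqref{eq:gtz} reads $t(A)\le n$.

\begin{prop}\label{prop:three}
Let $m\ge1$ be an integer. Suppose that $t\le\tau$ for all matrices over $\F$ of full column rank with $n(m+k)$ rows and at most three nonzeros per row. Then $t(A)\le\tau/m$ for every $A\in\F^{n\times k}$ of rank $k$.
\end{prop}

Letting $m\to\infty$, we see that \eqref{eq:gtz} for three nonzeros per row implies \eqref{eq:gtz} in general. Taking $m=k$ gives the same implication for the weaker bound $n^{1/2+o(1)}$.

\section{Conclusion and future work}
We showed that low-stretch spanning trees have an analogue for every matrix with two nonzeros per row, over both the real and the complex numbers. For these matrices the exponent in the Goreinov--Tyrtyshnikov--Zamarashkin problem is $1/2$, and allowing one more nonzero per row gives the general problem.

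Two questions remain for two-sparse matrices. The first is whether $\Gamma(k)$ can be made polylogarithmic. It must be $\Omega(\log k)$ already for graphs~\cite{akpw}. The top-down constructions known for graphs~\cite{an} work in a fixed metric, whereas our lengths change with the scaling in each round. The second is whether, for real entries and the spectral norm, the factor $\Gamma(k)$ can be removed altogether, as \eqref{eq:gtz} predicts.

\appendix
\section{Region growing and contraction}
\subsection{Proof of Lemma~\ref{lem:grow}}\label{app:grow}
Let $S=\sum_eb_e\ell_e$. If $S=0$, take singletons. Otherwise regard each edge as a segment, pick a vertex, and let $\nu(\rho)$ be $S/k$ plus the capacity-weighted length of the ball of radius $\rho$ around it. The function $\nu$ is continuous and piecewise linear, and its derivative is at least the capacity of the edges with exactly one endpoint in the ball. Since $\nu(\Delta)/\nu(0)\le k+1$, for some $\rho\le\Delta$ this capacity is at most $\nu(\rho)\log(k+1)/\Delta$.

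Take a shortest-path tree of this ball, delete its vertices, and repeat in the remaining graph with the same $S$ and $k$. Each edge contributes length to at most one ball, and there are at most $k$ balls. So the chosen values $\nu(\rho)$ sum to at most $2S$. \qed

\subsection{Proof of Lemma~\ref{lem:contract}}\label{app:contract}
Rows of $F$ vanish in $A'$, so $F$ and $B'$ are disjoint and $|B|=|V|$. If $A_Bx=0$, then \eqref{eq:split} gives $A'_{B'}z=0$. Hence $z=0$, and $x=0$ by \eqref{eq:path}. Thus $B$ is a basis.

Fix $e$ and write $a'_e=\sum_{g\in J}c_ga'_g$, where $J\subseteq B'$ and all $c_g\ne0$. We claim that each variable occurs in at most four of the rows $a'_g$, $g\in J$. Let $X$ be the set of variables that occur in these rows, and let $\deg K$ count the occurrences of $K\in X$. The rows are independent, so $|J|\le|X|$ and
\[
  \sum\nolimits_{K\in X}(\deg K-2)\le2|J|-2|X|\le0 .
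\]
A variable of degree one cannot cancel, so it occurs in $a'_e$. There are therefore at most two such variables, and the inequality forces $\deg K\le4$ for every $K$.

For $g\in J$ we have $a'_g\ne0$, so the variables of $a'_g$ are exactly the trees that meet the support of $a_g$. The vector $d_g$ is supported on the edges of these trees. By the claim, each coordinate $f\in F$ is nonzero in at most four of the vectors $d_g$. Put $q=\|c\|_2$. Cauchy--Schwarz in each coordinate gives
\[
  \Big\|\sum_{g\in J}\frac{c_g}{N_g}d_g\Big\|_2^2
  \le4\sum_{g\in J}\frac{|c_g|^2}{N_g^2}\|d_g\|_2^2\le4q^2 .
\]
By \eqref{eq:split}, the expansion of $a_e$ in $B$ is
\[
  a_e=N_e\sum_{g\in J}\frac{c_g}{N_g}a_g
  +\sum_{f\in F}\Big(d_e(f)-N_e\sum_{g\in J}\frac{c_g}{N_g}d_g(f)\Big)a_f .
\]
Using $N_e,N_g\ge1$ and $(1+2q)^2\le5(1+q^2)$, we conclude that
\[
  1+s_B(e)\le N_e^2\big(1+q^2+(1+2q)^2\big)\le6N_e^2(1+q^2).
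\]
Since $q^2=s_{B'}(e)$, this is the required bound. \qed

\section{Analysis of the contraction rounds}\label{app:round}
\subsection{Proof of Lemma~\ref{lem:round}}
By Lemma~\ref{lem:scale}, after the first step the matrix is $\eta$-dominant and $\eta$-balanced, and all $|a_e|\le H$. The potential is unchanged.

\paragraph{The contraction is well defined.}
Consider a large row, with entries of moduli $\alpha\ge\beta\ge0$. Since $\alpha\ge H/y\ge8y^2$, balance gives
\[
  \beta\ge(1-\eta)\alpha-1\ge\Big(1-\frac1{4y^2}\Big)\alpha>0 .
\]
So the row is an edge, and its length lies in $[1,y^2]$. Every vertex is therefore at most $y^2$ edges away from its root, and two vertices of one tree are at most $2y^2$ edges apart. Across an edge of $F$, the modulus of $h$ is multiplied by at least $1-1/(4y^2)$. As the maximum of $|h|$ on each tree is $1$, Bernoulli's inequality gives $|h_v|\ge1/2$ for all $v$. Now \eqref{eq:pathnorm} yields
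\[
  \|p_{v\,r_{K(v)}}\|_2^2\le\frac4{H^2}\sum_{f\text{ on the path}}\ell_f\le\frac{4y^2}{H^2}.
\]
Hence $\|d_e\|_2\le4y|a_e|/H\le N_e$ for every row.

\paragraph{Proof of (i).}
We have $|\bar a_e|\le2|a_e|$, so $|a'_e|\le2|a_e|/N_e\le H/(2y)$.

\paragraph{Proof of (ii).}
Let $\eta'=\eta-4y/H\ge0$. Given a tree $K$, choose $u\in K$ with $|h_u|=1$ and a row $e$ with $\mu_\eta(e,u)\ge1$. Put $\alpha=|a_{e,u}|$, and let $\beta$ be the modulus of the other entry, or zero if there is none. Then $\alpha>\beta$, so $\alpha=|a_e|$.

If $e$ has no second vertex in $K$, then $\bar a_e$ has an entry of modulus $\alpha$ at $K$, and its other entry has modulus at most $\beta$. If both vertices of $e$ lie in $K$, then $\bar a_e$ has a single entry, of modulus at least $\alpha-\beta$. In both cases the $\eta'$-margin of $\bar a_e$ at $K$ is at least
\[
  (1-\eta')\alpha-\beta=\mu_\eta(e,u)+\frac{4y\alpha}H\ge1+\frac{4y|a_e|}H\ge N_e .
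\]
After division by $N_e$, the margin is at least $1$.

\paragraph{Proof of (iii).}
A row that is not large has $N_e^2\le16$, so its contribution to the potential grows by a factor of at most $16$. A large row has $N_e^2=16y^2/\ell_e\le16y^2$. If its endpoints lie in one tree, it ceases to be an edge, and its contribution again grows by a factor of at most $16$. Let $D$ be the set of remaining large rows. By Lemma~\ref{lem:grow}, their new contribution is
\[
  16y^4\sum_{e\in D}b_e\le32y^2\log(k+1)\sum_{e\text{ large}}w_e\le32\log(k+1)\,\Phi(A,w).
\]
Finally, $16+32\log(k+1)\le48\log(k+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:dominant}}
Put $H_j=H/y^j$, and let $R$ be the first index $j\ge0$ with $H_j<64y^3$. Then $R\le\log H/\log y$. Define $\eta_0=1/(8y^2)$ and $\eta_{j+1}=\eta_j-4y/H_j$. Since $y\ge2$,
\[
  \sum_{j<R}\frac{4y}{H_j}\le\frac{4y}{64y^3}\sum_{i\ge0}y^{-i}\le\eta_0 .
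\]
So $\eta_j\ge0$ for all $j\le R$, and Lemma~\ref{lem:round} applies with parameters $(\eta_j,H_j)$ for $j=0,\dots,R-1$.

The final system is $\eta_R$-dominant, and its entries have modulus below $64y^3$. Its total weight is at most its potential, which is at most $(48\log(k+1))^Ry^2W$. By Lemma~\ref{lem:base}, its cost is at most $1+4(64y^3)^2\le2^{15}y^6$ times its total weight. Undoing the $R$ contractions costs a factor $6^R$, by Lemma~\ref{lem:contract}. \qed

\section{Proof of Lemma~\ref{lem:pre}}\label{app:pre}
Rescale the columns so that
\begin{equation}\label{eq:norm}
  \max\{|x_v|:\|Ax\|_2\le1\}=1\qquad\text{for every }v .
\end{equation}
Equivalently, $(A^*A)^{-1}$ has unit diagonal. In particular $\|x\|_\infty\le\|Ax\|_2$ for all $x$.

Let a row have entries of moduli $\alpha\ge\beta\ge0$, with the larger one at $u$. Evaluating it at a vector that attains \eqref{eq:norm} for $u$ shows that $\alpha-\beta\le1$. Call the row \emph{huge} if $\alpha\ge4k$. A huge row is thus an edge, with $\beta/\alpha\ge1-1/(4k)$.

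\paragraph{The forest.}
Give the huge rows the lengths $\ell_e=|a_e|^{-2}$. Let $T$ be the forest that Theorem~\ref{thm:akpw} provides for them, and put $q_e=d_T(e)/\ell_e$. Then
\[
  \sum\nolimits_{e\text{ huge}}w_eq_e\le\Lambda(k)W .
\]
Root each component of $T$, and let $\delta(v)$ be the distance from $v$ to its root. Put $\Delta=(4k)^{-2}$ and draw $\theta$ uniformly from $[0,\Delta)$. Obtain $F$ from $T$ by deleting each edge whose endpoints have different values of $\lfloor(\delta(v)-\theta)/\Delta\rfloor$. An edge $f$ is deleted with probability at most $\ell_f/\Delta$. So the endpoints of a huge row $e$ are separated with probability at most $d_T(e)/\Delta$.

Root each tree of $F$ at its vertex of smallest $\delta$. Every vertex is then within distance $\Delta$ of its root. A path has fewer than $k$ edges, so $|h_v|\ge(1-1/(4k))^k\ge1/2$. By \eqref{eq:pathnorm},
\begin{equation}\label{eq:small}
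  \|p_{v\,r_{K(v)}}\|_2\le2\sqrt\Delta=\frac1{2k},
  \qquad\text{and hence}\qquad\|d_e\|_2\le\frac{|a_e|}k .
\end{equation}

\paragraph{Huge rows inside a tree.}
Let $e$ be a huge row with endpoints $u,v$ in one tree $K$. The single coefficient of $\bar a_e$ is $\gamma=a_{e,u}h_u+a_{e,v}h_v$. Put $d=a_{e,u}h_u\,p_{uv}$. By \eqref{eq:path} and \eqref{eq:pathnorm},
\[
  a_e(x)=\gamma\,\frac{x_v}{h_v}+\sum_{f\in F}d(f)\,a_f(x),\qquad\|d\|_2\le2\sqrt{q_e}.
\]
Evaluate this at a vector with $|x_v|=1$ and $\|Ax\|_2\le1$. As $|h_v|\le1$, we get $|\gamma|\le1+2\sqrt{q_e}$. Comparing with \eqref{eq:split} gives $d_e=d+\gamma\,p_{v\,r_K}$, so $\|d_e\|_2\le1+3\sqrt{q_e}$ by \eqref{eq:small}. We set $N_e=1+3\sqrt{q_e}$. Then $|a'_e|\le1$ and $N_e^2\le10(1+q_e)$.

\paragraph{The other rows.}
For all other rows set $N_e=\max(4,|a_e|/k)$, which is allowed by \eqref{eq:small}. Then $|a'_e|\le2|a_e|/N_e\le2k$, which completes the proof of (i).

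A row that is not huge has $N_e^2=16$. A huge row with separated endpoints has $N_e^2=16\Delta/\ell_e$, and this occurs with probability at most $d_T(e)/\Delta$. Therefore
\[
  \mathbb E\sum_ew_eN_e^2\le16W+26\sum_{e\text{ huge}}w_eq_e\le42\Lambda(k)W .
\]
Some value of $\theta$ thus satisfies (ii).

Finally, given $z$, put $x_v=h_vz_{K(v)}$. The normalization of $h$ gives $\|x\|_\infty=\|z\|_\infty$. Since all $w_e\ge1$,
\[
  \sum\nolimits_ew'_e|a'_e(z)|^2=\sum\nolimits_ew_e|a_e(x)|^2\ge\|Ax\|_2^2\ge\|z\|_\infty^2 .
\]
This is (iii). \qed

\section{Proofs of the further implications}\label{app:further}
\subsection{Proof of Corollary~\ref{cor:apps}}
(i) Take the basis of Theorem~\ref{thm:main} and sum the inequalities $|a_e(x)|^2\le s_B(e)\|A_Bx\|_2^2$ with weights $w_e$.

(ii) Take $B$ from Corollary~\ref{cor:gtz}, let $J$ be its complement, and put $Z=A_JA_B^{-1}$. The column space of $A$ is $\{(\xi,Z\xi)\}$, and its orthogonal complement is $\{(-Z^*\zeta,\zeta)\}$. Hence
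\[
  \|Q_J^{-1}\|_2^2=1+\|Z\|_2^2=\|AA_B^{-1}\|_2^2\le n\Gamma(k).
\]

(iii) Let $B_0$ be the basis of Theorem~\ref{thm:main} for $A$. Let $c_e\in\F^E$ be the coefficient vector of $a_e$ in $B_0$, padded with zeros, and put $N_e^2=1+\|c_e\|_2^2$. Denote the rows of the enlarged matrix by $\hat a_e$. The residual $b_e=\hat a_e-\sum_fc_e(f)\hat a_f$ involves only the $r$ new variables. It is a combination of the rows in $B_0\cup\{e\}$ whose coefficient vector $v_e$ has norm at most $N_e$.

The residuals have rank $r$. Choose $r$ of the forms $b_g/N_g$ with maximal volume, indexed by $J$. By Proposition~\ref{prop:basic}(iv), $b_e/N_e=\sum_{g\in J}\lambda_gb_g/N_g$ with all $|\lambda_g|\le1$. So $B_0\cup J$ is a basis of the enlarged matrix, and in it $\hat a_e$ has the coefficient vector $c_e+N_e\sum_{g\in J}\lambda_gv_g/N_g$. This vector has norm at most $(r+1)N_e$, and $\sum_ew_eN_e^2\le\Gamma(k)W$. \qed

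\subsection{Proof of Proposition~\ref{prop:three}}
Keep the variables $x_1,\dots,x_k$, add variables $\xi_{e,j}$ for $e\in E$ and $1\le j\le k$, and put $\xi_{e,0}=0$. For $\lambda>0$, let $A^\lambda$ consist of the $nk$ \emph{constraint rows}
\[
  \lambda\,(\xi_{e,j}-\xi_{e,j-1}-a_{e,j}x_j),
\]
together with $m$ copies of the row $\xi_{e,k}$ for each $e$. This matrix has $n(m+k)$ rows, each with at most three nonzeros. Where the constraint rows vanish we have $\xi_{e,k}=a_e(x)$, so $A^\lambda$ has full column rank $nk+k$.

By hypothesis, some basis $B$ satisfies
\begin{equation}\label{eq:three}
  \|A^\lambda(x,\xi)\|_2^2\le\tau\,\|A^\lambda_B(x,\xi)\|_2^2\qquad\text{for all }(x,\xi).
\end{equation}
There are finitely many index sets, so a single $B$ works along a sequence $\lambda\to\infty$.

Suppose that $B$ omits a constraint row. The constraint rows are independent, so there is a fixed vector at which the omitted row equals $\lambda$ and all the other constraint rows vanish. At this vector the left side of \eqref{eq:three} is at least $\lambda^2$, while the right side does not depend on $\lambda$. This is impossible.

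Thus $B$ consists of all the constraint rows and $k$ further rows, which correspond to a set $J$ of at most $k$ rows of $A$. Restricting \eqref{eq:three} to the vectors at which the constraint rows vanish gives $m\|Ax\|_2^2\le\tau\|A_Jx\|_2^2$ for all $x$. So $J$ is a basis of $A$, and $t(A)\le\tau/m$. \qed

\end{document}
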